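\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\numberwithin{equation}{section}

\renewcommand{\emptyset}{\varnothing}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Aff}{\mathbb A}
\newcommand{\Sec}{\mathbb S}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fl}[1]{\mathrm{Fl}_{#1}}
\newcommand{\qfl}{\mathrm{QFl}}
\newcommand{\qsym}{\mathrm{QSym}}
\newcommand{\eqsym}{\mathrm{EQSym}}
\newcommand{\qscoinv}{\mathrm{QSCoinv}}
\newcommand{\NC}{\mathrm{NC}}
\newcommand{\Pl}{\mathrm{Pl}}
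\newcommand{\Word}{\mathrm{Word}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rope}[1]{\mathsf{R}_{#1}}
\newcommand{\tope}[1]{\mathsf{T}_{#1}}
\newcommand{\wa}{\mathbf{a}}
\newcommand{\wb}{\mathbf{b}}
\newcommand{\xl}{\mathbf{x}}
\newcommand{\tl}{\mathbf{t}}
\newcommand{\suchthat}{\;|\;}

\title[The cohomology of the quasisymmetric flag variety]{The cohomology of the quasisymmetric flag variety: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bergeron, Gagnon, Nadeau, Spink, and Tewari identifying the integral cohomology of the quasisymmetric flag variety with the quasisymmetric coinvariants. The proof rests on one straightening rule for flags and makes no use of the torus action. We then deduce their equivariant presentation and their Pl\"ucker equations.
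\end{abstract}

\maketitle

\section{Introduction}

In this paper we compute by elementary means the cohomology ring of the \emph{quasisymmetric flag variety} $\qfl_n$ of Bergeron--Gagnon--Nadeau--Spink--Tewari \cite{BGNST2}. It lies in the variety $\fl{n}$ of complete flags in $\CC^n$, and is built from operations $\PP_i$ that turn a flag in $\CC^{n-1}$ into a projective line of flags in $\CC^n$:
\begin{equation}\label{eq:qfl}
\qfl_1=\fl{1}
\qquad\text{and}\qquad
\qfl_n=\PP_1\qfl_{n-1}\cup\cdots\cup\PP_{n-1}\qfl_{n-1}.
\end{equation}

Write $\xl_n=(x_1,\dots,x_n)$. Recall that the ring $\qsym_n\subset\ZZ[\xl_n]$ of \emph{quasisymmetric polynomials} is spanned by the sums $M_\alpha=\sum_{i_1<\cdots<i_\ell}x_{i_1}^{\alpha_1}\cdots x_{i_\ell}^{\alpha_\ell}$, where $\alpha$ ranges over finite sequences of positive integers. The $M_\alpha$ with $\alpha\neq\emptyset$ generate an ideal $\qsym_n^+$ of $\ZZ[\xl_n]$, and the quotient $\qscoinv_n\coloneqq\ZZ[\xl_n]/\qsym_n^+$ is the \emph{quasisymmetric coinvariant ring} of Aval--Bergeron--Bergeron \cite{ABB04}. Our goal is the main theorem of \cite{BGNST2}.

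\begin{maintheorem}\label{main:A}
The assignment $x_j\mapsto -c_1(\mc F_j/\mc F_{j-1})$ induces a ring isomorphism
\[
\qscoinv_n\cong H^\bullet(\qfl_n;\ZZ).
\]
\end{maintheorem}

The proof has three steps.
\begin{enumerate}[label=(\arabic*)]
\item The Bruhat decomposition cuts each line $\PP_i\mc G$ into a point $\Sec_i\mc G$ and an affine line $\Aff_i\mc G$. A straightening rule eliminates every $\Sec_i$ from \eqref{eq:qfl} and sorts the $\Aff_i$. What remains is an affine paving of $\qfl_n$ indexed by weakly increasing words.
\item The same words index composites of trimming operators. These are unitriangular against monomials and give coordinates on $\qscoinv_n$.
\item These coordinates are the integrals over the closures of the cells.
\end{enumerate}
Beyond the Bruhat decomposition, we quote only the homology of a paved variety and the pushforward formula for a $\PP^1$-bundle.

Once Theorem~\ref{main:A} is known, its torus-equivariant form (Theorem~\ref{thm:equivariant}) follows quickly. We also obtain the second headline result of \cite{BGNST2}, which describes $\qfl_n$ through the noncrossing partitions $\NC_n\subset S_n$.

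\begin{maintheorem}\label{main:B}
A flag lies in $\qfl_n$ if and only if the Pl\"ucker function $\Pl_w$ vanishes on it for every $w\in S_n\setminus\NC_n$.
\end{maintheorem}

The paper is arranged as follows. Section~\ref{sec:prelim} fixes notation. Step (1) occupies Sections~\ref{sec:split} and~\ref{sec:paving}, step (2) is Section~\ref{sec:trim}, and step (3) completes the proof of Theorem~\ref{main:A} in Section~\ref{sec:ordinary}. The rest is supplementary: Section~\ref{sec:equivariant} treats equivariant cohomology and Section~\ref{sec:plucker} proves Theorem~\ref{main:B}.

\smallskip

We close the introduction by comparing our argument with earlier work. The paving we obtain is the one found in \cite{BGNST2}. There it is reached by indexing all torus orbits in $\qfl_n$ by bicolored nested forests, determining their fixed points, deciding when two forests give the same orbit, and grouping orbits by their Bruhat-maximal fixed point. Theorem~\ref{main:A} is then specialized from equivariant cohomology. That computation uses GKM theory \cite{GKM98}, the double forest polynomials and their AJS--Billey formula from \cite{BGNST1}, and the basis of $\qsym_n^+$ from \cite{NST_a,NT_forest}. Bergeron--Gagnon--Spink--Tewari \cite{BGST} later extended the paving and Theorem~\ref{main:B} to all Weyl groups using Coxeter--Catalan combinatorics, but they take Theorem~\ref{main:A} from \cite{BGNST2}. Our proof of Theorem~\ref{main:A} needs none of this machinery.

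The new ingredients are the straightening rule of Lemma~\ref{lem:straighten}, which refines the relations among building operations in \cite[\S4 and \S8]{BGNST2}, and the direct passage from this rule to the paving. The statements in steps (2) and (3) are known, and we include short proofs. The trimming operators and their basic properties are due to Nadeau--Spink--Tewari \cite{NST_a}. The same authors interpreted them as degree maps in \cite{NST_c}, where they realized $\qscoinv_n$ as a subring of the cohomology of a different toric complex. Theorem~\ref{thm:trim} restates results of \cite{ABB04,NST_a,NT_forest}, and our proof of it imitates the classical argument that Schubert polynomials span $\ZZ[\xl_n]$ over the symmetric polynomials.

\section{Preliminaries}\label{sec:prelim}

Varieties are complex and may be reducible, and (co)homology has integer coefficients.

\subsection{Recollections on $\fl{n}$}

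For an ordered basis of $\CC^n$, let $[v_1,\dots,v_n]$ be the flag $\mc F$ with $\mc F_j=\langle v_1,\dots,v_j\rangle$. The standard flag is $\mc E_n\coloneqq[e_1,\dots,e_n]$.

The \emph{height} $\hgt(v)$ of a nonzero vector is the position of its last nonzero coordinate. An \emph{echelon basis} is one whose vectors have distinct heights. Every flag has an echelon basis, and the permutation $w\in S_n$ given by $w(j)=\hgt(v_j)$ depends only on the flag. We call $w$ its \emph{type}. The flags of type $w$ form the Schubert cell of $w$. If the Schubert cells are listed by increasing dimension, then each initial segment has closed union.

\begin{fact}[{see \cite[Examples 1.9.1 and 19.1.11]{Ful}}]\label{fact:paving}
Let $\emptyset=Y_0\subset\cdots\subset Y_m=Y$ be closed subvarieties of a projective variety $Y$, with each $Y_r\setminus Y_{r-1}$ isomorphic to an affine space. Then the classes of the closures $\overline{Y_r\setminus Y_{r-1}}$ are a $\ZZ$-basis of $H_\bullet(Y)$. Consequently, integration over these closures is an isomorphism of groups $H^\bullet(Y)\to\ZZ^m$.
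\end{fact}

We view $f\in\ZZ[\xl_n]$ as a cohomology class on $\fl{n}$ and its subvarieties through $x_j=-c_1(\mc F_j/\mc F_{j-1})$. For $1\le i<n$, let $\pi_i$ be the map that forgets $\mc F_i$. It makes $\fl{n}$ a $\PP^1$-bundle over a partial flag variety.

\begin{fact}[{\cite{BGG73,Dem74}}]\label{fact:BGG}
We have $\pi_i^*(\pi_i)_*f=\partial_if\coloneqq(f-s_if)/(x_i-x_{i+1})$, where $s_i$ exchanges $x_i$ and $x_{i+1}$.
\end{fact}

\subsection{The building operations}\label{sec:building}

Let $1\le i<n$, and let $\epsilon_i\colon\CC^{n-1}\to\CC^n$ insert a zero coordinate in position $i$. For $\mc G=[v_1,\dots,v_{n-1}]\in\fl{n-1}$, the set $\PP_i\mc G\subset\fl{n}$ consists of the flags
\begin{equation}\label{eq:Pi}
[\epsilon_iv_1,\dots,\epsilon_iv_{i-1},\,p,\,q,\,\epsilon_iv_{i+1},\dots,\epsilon_iv_{n-1}]
\qquad\text{with}\qquad
\langle p,q\rangle=\langle\epsilon_iv_i,e_i\rangle .
\end{equation}
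We abbreviate such a flag to $[\dots,p,q,\dots]$. Operations on flags are extended to sets of flags by taking unions.

The choice $(p,q)=(e_i,\epsilon_iv_i)$ defines a morphism $\Psi_i\colon\fl{n-1}\to\fl{n}$, and $\PP_i\mc G$ is the fiber of $\pi_i$ through $\Psi_i\mc G$. The composite $\pi_i\Psi_i$ is an isomorphism onto the variety of partial flags satisfying
\begin{equation}\label{eq:image}
\mc F_{i-1}\subset\epsilon_i\CC^{n-1}\qquad\text{and}\qquad e_i\in\mc F_{i+1},
\end{equation}
with inverse given by intersecting each subspace with the hyperplane $\epsilon_i\CC^{n-1}$. So for closed $Z\subset\fl{n-1}$, the set $\PP_iZ=\pi_i^{-1}\pi_i\Psi_iZ$ is closed, and it is the total space of the $\PP^1$-bundle $\rho\colon\PP_iZ\to Z$ pulled back from $\pi_i$ along $\pi_i\Psi_i$.

In \cite{BGNST2}, $\qfl_n$ is defined as the union of the varieties $\PP_{a_{n-1}}\cdots\PP_{a_1}\fl{1}$ with $1\le a_r\le r$, each indexed by the binary tree grown by splitting leaves $a_1,a_2,\dots$ in turn. This is exactly the recursion \eqref{eq:qfl}.

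\section{Splitting the building operations}\label{sec:split}

In this section we split $\PP_i$ into two operations and work out how they move past each other.

\begin{defn}\label{def:split}
Let $v_1,\dots,v_{n-1}$ be an echelon basis for $\mc G\in\fl{n-1}$. The vectors $\epsilon_iv_i$ and $e_i$ have different heights; call the higher one $h$ and the lower one $l$. In the notation of \eqref{eq:Pi}, set
\[
\Sec_i\mc G\coloneqq[\dots,l,h,\dots]
\qquad\text{and}\qquad
\Aff_i\mc G\coloneqq\{[\dots,h+\lambda l,l,\dots]\suchthat\lambda\in\CC\}.
\]
\end{defn}

Thus $\PP_i\mc G=\{\Sec_i\mc G\}\sqcup\Aff_i\mc G$. The displayed bases are echelon, so $\Aff_i\mc G$ is the set of flags in $\PP_i\mc G$ whose type has a descent at $i$. In particular neither operation depends on the chosen basis.

If $\mc G$ has type $u$, then all flags in $\Aff_i\mc G$ have the same type $w$. In one-line notation, $w$ is obtained from $u$ by adding $1$ to each entry that is at least $i$, and then inserting $i$ beside the $i$th entry on the side that creates a descent. Therefore
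\begin{equation}\label{eq:drop}
w(i)\ge i\ge w(i+1)\qquad\text{and}\qquad i\in\{w(i),w(i+1)\}.
\end{equation}

\begin{lem}[Straightening]\label{lem:straighten}
Let $\mc G\in\fl{n-2}$, $1\le i\le n-2$, and $1\le j\le n-1$.
\begin{enumerate}[label=(\arabic*)]
\item If $j<i$, then $\Aff_j\Aff_i\mc G=\Aff_{i+1}\Aff_j\mc G$.
\item If $j\le i$, then $\Sec_j\Aff_i\mc G\subset\Aff_{i+1}\PP_j\mc G$.
\item If $j>i$, then $\Sec_j\Aff_i\mc G\subset\Aff_i\PP_{j-1}\mc G$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix an echelon basis $v_1,\dots,v_{n-2}$ for $\mc G$. Note that inserting a zero coordinate does not change which of two vectors is higher.

For $j<i$ and $\mathbb X,\mathbb Y\in\{\Aff,\Sec\}$ we have $\mathbb X_j\mathbb Y_i\mc G=\mathbb Y_{i+1}\mathbb X_j\mc G$. Indeed, both sides apply $\epsilon\coloneqq\epsilon_j\epsilon_i=\epsilon_{i+1}\epsilon_j$ to the basis, replace $\epsilon v_j$ by a pair of kind $\mathbb X$ formed from $\epsilon v_j$ and $e_j$, and replace $\epsilon v_i$ by a pair of kind $\mathbb Y$ formed from $\epsilon v_i$ and $e_{i+1}$. This gives (1), and (2) for $j<i$. Read from right to left, it also gives (3) for $j>i+1$.

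The cases $j=i$ and $j=i+1$ remain. Put $v=\epsilon_iv_i$, and let $\mc H=[\dots,p,q,\dots]\in\Aff_i\mc G$ be written as in Definition~\ref{def:split}. Then $\langle p,q\rangle=\langle v,e_i\rangle$ and $\hgt(p)\ge i\ge\hgt(q)$. So $\epsilon_ip$ is higher than $e_i$ and $\epsilon_{i+1}q$ is lower than $e_{i+1}$. Moreover $\epsilon_i$ and $\epsilon_{i+1}$ agree on $v$ and on the vectors hidden by the dots, because these have $i$th coordinate zero. Showing positions $i,i+1,i+2$, we get
\begin{align*}
\Sec_i\mc H&=[\dots,e_i,\epsilon_ip,\epsilon_iq,\dots],
&\langle\epsilon_ip,\epsilon_iq\rangle&=\langle\epsilon_{i+1}v,e_{i+1}\rangle,\\
\Sec_{i+1}\mc H&=[\dots,\epsilon_{i+1}p,\epsilon_{i+1}q,e_{i+1},\dots],
&\langle\epsilon_{i+1}p,\epsilon_{i+1}q\rangle&=\langle\epsilon_iv,e_i\rangle.
\end{align*}
Since $p$ is higher than $q$, the first line shows $\Sec_i\mc H\in\Aff_{i+1}[\dots,e_i,v,\dots]$ and the second shows $\Sec_{i+1}\mc H\in\Aff_i[\dots,v,e_i,\dots]$. Both $[\dots,e_i,v,\dots]$ and $[\dots,v,e_i,\dots]$ belong to $\PP_i\mc G$.
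\end{proof}

\section{The affine paving of $\qfl_n$}\label{sec:paving}

In this section we turn the straightening rule into a homology basis. Let $\Word_n$ be the set of words $\wa=a_1\cdots a_k$ of length $|\wa|=k<n$ with $1\le a_r<n-k+r$ for all $r$. Its elements are the empty word and the words $\wb i$ with $\wb\in\Word_{n-1}$ and $1\le i<n$. For $\wa\in\Word_n$ we define subsets of $\fl{n}$ by
\[
C(\wa)\coloneqq\Aff_{a_k}\cdots\Aff_{a_1}\mc E_{n-k}
\qquad\text{and}\qquad
X(\wa)\coloneqq\PP_{a_k}\cdots\PP_{a_1}\mc E_{n-k}.
\]
Let $\Inc_n\subset\Word_n$ consist of the weakly increasing words. Every word can be brought into $\Inc_n$ by the following \emph{sorting move} on adjacent letters:
\begin{equation}\label{eq:sort}
(i,\,j)\longmapsto(j,\,i+1)\qquad\text{for }i>j.
\end{equation}
Indeed, this move preserves the finite set $\Word_n$ and increases the sum of the letters.

\begin{thm}\label{thm:paving}
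The sets $C(\wa)$ for $\wa\in\Inc_n$ are the nonempty intersections of $\qfl_n$ with Schubert cells, each listed once. Moreover $C(\wa)\cong\CC^{|\wa|}$, and its closure is $X(\wa)$.
\end{thm}

\begin{eg}
For $n=3$ there are five cells, with $\lambda,\mu\in\CC$:
\[
\begin{array}{c|l|c}
\wa&C(\wa)&\text{type}\\\hline
\emptyset&[e_1,\ e_2,\ e_3]&123\\
1&[e_2+\lambda e_1,\ e_1,\ e_3]&213\\
2&[e_1,\ e_3+\lambda e_2,\ e_2]&132\\
11&[e_3+\lambda e_2+\mu e_1,\ e_1,\ e_2]&312\\
12&[e_3+\lambda e_1,\ e_2+\mu e_1,\ e_1]&321
\end{array}
\]
\end{eg}

\begin{proof}[Proof of Theorem~\ref{thm:paving}]
\textit{Each $C(\wa)$ is a cell.} We show by induction on $|\wa|$ that $C(\wa)$ is open in $X(\wa)$ and isomorphic to $\CC^{|\wa|}$, and that its flags have a common type $w_\wa$ and an echelon basis depending polynomially on the point. This is clear for the empty word. If it holds for $\wa$, then the vectors $h,l$ of Definition~\ref{def:split} trivialize the bundle $\PP_iC(\wa)\to C(\wa)$. They identify $C(\wa i)$ with $C(\wa)\times\CC\subset C(\wa)\times\PP^1$, the new coordinate being $\lambda$, and the assertions for $\wa i$ follow. As an iterated $\PP^1$-bundle, $X(\wa)$ is smooth and irreducible, so it is the closure of $C(\wa)$.

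\smallskip
\textit{The cells cover $\qfl_n$.} We show by induction on $n$ that
\begin{equation}\label{eq:cover}
\qfl_n=\{\mc E_n\}\cup\bigcup_{i=1}^{n-1}\Aff_i\qfl_{n-1}.
\end{equation}
This is trivial for $n=1$. For $n>1$ we have $\Sec_j\mc E_{n-1}=\mc E_n$, so the right side is contained in the left. For the reverse inclusion we must account for the sets $\Sec_j\qfl_{n-1}$. By induction such a set is the union of $\{\mc E_n\}$ and the sets $\Sec_j\Aff_i\qfl_{n-2}$. By Lemma~\ref{lem:straighten}(2) and (3), each of the latter lies in $\Aff_{i+1}\qfl_{n-1}$ or in $\Aff_i\qfl_{n-1}$. This proves \eqref{eq:cover}.

Iterating \eqref{eq:cover} shows that $\qfl_n$ is the union of the $C(\wa)$ for $\wa\in\Word_n$. Sorting moves do not change $C(\wa)$, by Lemma~\ref{lem:straighten}(1), so the words in $\Inc_n$ suffice.

\smallskip
\textit{The cells have distinct types.} Call $j$ a \emph{drop} of a permutation $w$ if $w(j)\ge j\ge w(j+1)$. The identity $w_\emptyset$ has no drops. We claim that for $\wa i\in\Inc_n$, the largest drop of $w=w_{\wa i}$ is $i$. By \eqref{eq:drop}, $i$ is a drop and $i+1$ is not. If $j\ge i+2$ were a drop of $w$, then deleting the entry $i$ and lowering the larger entries by $1$ would show that $j-1$ is a drop of $w_\wa$. But $j-1>i$, whereas by induction no drop of $w_\wa$ exceeds $i$, because $\wa i$ is weakly increasing. This proves the claim.

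Thus $w_{\wa i}$ determines $i$, hence $w_\wa$, and hence $\wa$ by induction. So the cells indexed by $\Inc_n$ lie in distinct Schubert cells, and since they cover $\qfl_n$ the theorem follows.
\end{proof}

\section{Trimming operators and the coinvariants}\label{sec:trim}

In this section we give coordinates on $\qscoinv_n$. Following \cite{BS98,NST_a}, define maps $\ZZ[\xl_n]\to\ZZ[\xl_{n-1}]$ by
\[
\rope{i}f\coloneqq f(x_1,\dots,x_{i-1},0,x_i,\dots,x_{n-1})
\qquad\text{and}\qquad
\tope{i}f\coloneqq\rope{i}\partial_if=\frac{\rope{i+1}f-\rope{i}f}{x_i},
\]
for $1\le i\le n$ and $1\le i<n$ respectively. For $\wa\in\Word_n$ of length $k$, put $x_\wa\coloneqq x_{a_1}\cdots x_{a_k}$ and $\tope{\wa}\coloneqq\tope{a_1}\cdots\tope{a_k}\colon\ZZ[\xl_n]\to\ZZ[\xl_{n-k}]$. This operator lowers degrees by $k$.

\begin{thm}\label{thm:trim}
The map
\[
\Phi\colon\ZZ[\xl_n]\to\ZZ^{\Inc_n},\qquad f\mapsto\big((\tope{\wa}f)(0)\big)_{\wa\in\Inc_n}
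\]
is surjective with kernel $\qsym_n^+$. The monomials $x_\wa$ for $\wa\in\Inc_n$ are sent to a $\ZZ$-basis.
\end{thm}

The proof uses four properties of the $\tope{i}$.

\begin{lem}\label{lem:trim}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item Sorting moves do not change $\tope{\wa}$.
\item A polynomial $g\in\ZZ[\xl_n]$ is quasisymmetric if and only if $\tope{i}g=0$ for all $1\le i<n$.
\item If $g\in\qsym_n$ and $|\wa|=k$, then $\tope{\wa}(gf)=\bar g\,\tope{\wa}f$ for all $f$, where $\bar g=g(x_1,\dots,x_{n-k},0,\dots,0)$. Every element of $\qsym_{n-k}$ has the form $\bar g$.
\item Let $\wa,\wb\in\Inc_n$ have the same length. Then $\tope{\wa}x_\wa=1$, and $\tope{\wa}x_\wb=0$ if $b_r<a_r$ at the last position $r$ where the words differ.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Identify $\ZZ[\xl_n]$ with $\ZZ[z]^{\otimes n}$. Then $\tope{i}$ applies one fixed map $\ZZ[z]^{\otimes2}\to\ZZ[z]$ to the factors $i,i+1$. For $i>j$, both $\tope{i}\tope{j}$ and $\tope{j}\tope{i+1}$ apply this map to the disjoint pairs of factors $j,j+1$ and $i+1,i+2$.

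(2) The equation $\rope{i}g=\rope{i+1}g$ says that coefficients of $g$ are unchanged when the exponents $(m,0)$ of $x_i,x_{i+1}$ are replaced by $(0,m)$. These replacements connect precisely the monomials with the same sequence of nonzero exponents.

(3) The $\rope{i}$ are ring homomorphisms, and by (2) they all agree with $\rope{n}$ on $g$. So $\tope{i}(gf)=(\rope{n}g)\tope{i}f$. Both assertions follow because $\rope{n}M_\alpha(\xl_n)=M_\alpha(\xl_{n-1})$.

(4) On a monomial in $x_1,\dots,x_i$, the operator $\tope{i}$ divides by $x_i$ if possible and gives zero otherwise. Apply this to $\tope{a_k},\tope{a_{k-1}},\dots$ in turn.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:trim}]
We refer to the parts of Lemma~\ref{lem:trim} by number. By (4), the integer matrix $(\tope{\wa}x_\wb)$ on words in $\Inc_n$ of a given length is unitriangular. So the $\Phi(x_\wb)$ form a basis, and there are homogeneous polynomials $P_\wb$ of degree $|\wb|$ with $\tope{\wa}P_\wb=\delta_{\wa,\wb}$ for $\wa,\wb\in\Inc_n$ of equal length. The $\Phi(P_\wb)$ are the standard basis vectors. By (3) we have $\Phi(gf)=g(0)\Phi(f)$ for $g\in\qsym_n$, so $\qsym_n^+\subset\ker\Phi$. It now suffices to write each $f\in\ZZ[\xl_n]$ as
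\begin{equation}\label{eq:span}
f=\sum_{\wa\in\Inc_n}g_\wa P_\wa\qquad\text{with }g_\wa\in\qsym_n,
\end{equation}
for then $\Phi(f)=(g_\wa(0))_\wa$, and $\Phi(f)=0$ forces $f\in\qsym_n^+$.

Let $N_k$ be the common kernel of the $\tope{\wa}$ over all $\wa\in\Word_n$ of length $k$, so that $N_0=0$ and $N_n=\ZZ[\xl_n]$. Suppose that $f\in N_{k+1}$, and let $\wa\in\Inc_n$ have length $k$. For $1\le i<n-k$ the word $i\wa$ lies in $\Word_n$, so $\tope{i}\tope{\wa}f=0$. By (2) and (3), $\tope{\wa}f=\bar g_\wa$ for some $g_\wa\in\qsym_n$. By (3) again, the difference
\[
f-\sum_{\wa\in\Inc_n,\ |\wa|=k}g_\wa P_\wa
\]
is killed by $\tope{\wb}$ for every $\wb\in\Inc_n$ of length $k$. By (1) it lies in $N_k$. Induction on $k$ gives \eqref{eq:span}.
\end{proof}

\section{The Borel presentation}\label{sec:borel}

\subsection{Ordinary cohomology}\label{sec:ordinary}

It remains to match the two preceding sections.

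\begin{proof}[Proof of Theorem~\ref{main:A}]
Under $\Psi_i$, the line bundle $\mc F_i/\mc F_{i-1}$ pulls back to a trivial bundle, and the other $\mc F_j/\mc F_{j-1}$ pull back in order to the corresponding line bundles on $\fl{n-1}$. Hence $\Psi_i^*f=\rope{i}f$.

Let $Z\subset\fl{n-1}$ be a smooth irreducible closed subvariety. The bundle $\rho\colon\PP_iZ\to Z$ is pulled back from $\pi_i$, so Fact~\ref{fact:BGG} gives
\[
\rho_*f=\Psi_i^*\pi_i^*(\pi_i)_*f=\rope{i}\partial_if=\tope{i}f
\]
on $Z$. Therefore $\int_{\PP_iZ}f=\int_Z\tope{i}f$, and by iterating we get $\int_{X(\wa)}f=(\tope{\wa}f)(0)$. In other words, $\Phi$ is the composite
\[
\ZZ[\xl_n]\longrightarrow H^\bullet(\qfl_n)\longrightarrow\ZZ^{\Inc_n},
\]
where the second map integrates over the $X(\wa)$. That map is an isomorphism by Theorem~\ref{thm:paving} and Fact~\ref{fact:paving}, applied to the filtration of $\qfl_n$ induced by the Schubert cells. By Theorem~\ref{thm:trim}, the ring homomorphism $\ZZ[\xl_n]\to H^\bullet(\qfl_n)$ is therefore surjective with kernel $\qsym_n^+$.
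\end{proof}

\begin{rem}\label{rem:forest}
The words in $\Inc_n$ correspond to the indexed forests of \cite{BGNST2}, and the $P_\wa$ give the basis Kronecker dual to the cycles $X(\wa)$. The forest polynomials of \cite{NST_a,NT_forest} are one possible choice of the $P_\wa$.
\end{rem}

\subsection{Equivariant cohomology}\label{sec:equivariant}

Let $T_n$ be the diagonal torus. The map $\Psi_i$ is equivariant for the projection $T_n\to T_{n-1}$ that omits the $i$th entry, so $\qfl_n$ is $T_n$-stable. We identify $w\in S_n$ with the fixed point $[e_{w(1)},\dots,e_{w(n)}]$. By Theorem~\ref{thm:paving}, the fixed points of $\qfl_n$ are the $w_\wa$, obtained by setting every parameter $\lambda$ to zero. Write $H^\bullet_{T_n}(\mathrm{pt})=\ZZ[\tl_n]$, with signs chosen so that the equivariant class $x_j=-c_1^{T_n}(\mc F_j/\mc F_{j-1})$ restricts to $t_{w(j)}$ at $w$.

Following \cite{BGNST1}, let $\eqsym_n$ consist of the $f\in\ZZ[\tl_n][\xl_n]$ such that, for each $1\le i<n$, the substitutions $(x_i,x_{i+1})=(t_i,z)$ and $(x_i,x_{i+1})=(z,t_i)$ give the same polynomial. Let $\eqsym_n^+$ be the ideal generated by the differences $f(\xl_n;\tl_n)-f(\tl_n;\tl_n)$ for $f\in\eqsym_n$. The next result is from \cite[\S12]{BGNST2}.

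\begin{thm}\label{thm:equivariant}
The natural map induces an isomorphism $\ZZ[\tl_n][\xl_n]/\eqsym_n^+\cong H^\bullet_{T_n}(\qfl_n)$. The $x_\wa$ for $\wa\in\Inc_n$ form a $\ZZ[\tl_n]$-basis of this ring.
\end{thm}

\begin{proof}
The $x_\wa$ are a basis of $H^\bullet(\qfl_n)$, so by the Leray--Hirsch theorem they are a $\ZZ[\tl_n]$-basis of $H^\bullet_{T_n}(\qfl_n)$. It suffices to show that $\eqsym_n^+$ maps to zero, and that the $x_\wa$ span the quotient by $\eqsym_n^+$ over $\ZZ[\tl_n]$.

The localization theorem (see \cite{GKM98}) says that a class vanishing at all fixed points is $\ZZ[\tl_n]$-torsion, which here means zero. So for the first point we need $f(t_{w(1)},\dots,t_{w(n)};\tl_n)=f(\tl_n;\tl_n)$ for $f\in\eqsym_n$ and each fixed point $w$. If $w=w_{\wa i}$, then $ws_i=\Sec_iw_\wa$ is a fixed point of $\qfl_n$ with fewer inversions. Since $i\in\{w(i),w(i+1)\}$, the polynomial $f$ takes the same value at $w$ and $ws_i$. We conclude by induction on the number of inversions.

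For the second point we use a generating series of the kind that defines the virtual alphabets of Aval--F\'eray--Novelli--Thibon \cite{AFNT}. Let $y_1,y_2,\dots$ be noncommuting variables over $\ZZ[\tl_n][\xl_n]$, put $\sigma(z)=1+\sum_{m\ge1}z^my_m$, and expand
\[
\sigma(x_1)\sigma(t_1)^{-1}\sigma(x_2)\sigma(t_2)^{-1}\cdots\sigma(x_n)\sigma(t_n)^{-1}
=\sum_\alpha\widetilde M_\alpha\,y_{\alpha_1}\cdots y_{\alpha_\ell}.
\]
Both substitutions for $(x_i,x_{i+1})$ turn $\sigma(x_i)\sigma(t_i)^{-1}\sigma(x_{i+1})$ into $\sigma(z)$, and the whole product is $1$ at $\xl_n=\tl_n$. So $\widetilde M_\alpha\in\eqsym_n^+$ for $\alpha\ne\emptyset$. Also $\widetilde M_\alpha$ is homogeneous of degree $\alpha_1+\cdots+\alpha_\ell$ and equals $M_\alpha$ at $\tl_n=0$. Hence each homogeneous element of $\qsym_n^+$ is congruent modulo $\eqsym_n^+$ to a polynomial of smaller degree in $\xl_n$. By Theorem~\ref{thm:trim} and induction on this degree, the $x_\wa$ span the quotient.
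\end{proof}

The Leray--Hirsch step applies equally to any homogeneous lift of a basis of $\qscoinv_n$, such as the double forest polynomials of \cite{BGNST1}.

\section{Characterization with Pl\"ucker functions}\label{sec:plucker}

In this section we prove Theorem~\ref{main:B}. For $\mc F=[v_1,\dots,v_n]$ and $w\in S_n$, let $\Pl_w(\mc F)$ be the product over $1\le k\le n$ of the minors of $(v_1,\dots,v_k)$ in rows $w(1),\dots,w(k)$. Its vanishing does not depend on the basis. We use the following classical fact.

\begin{fact}[{see \cite[Proposition 2.6]{LMP}}]\label{fact:GS}
We have $\Pl_w(\mc F)\ne0$ if and only if $w\in\overline{T_n\cdot\mc F}$.
\end{fact}

The set $\NC_n$ consists of the permutations obtained from noncrossing set partitions by making each block a decreasing cycle. Put $j'\coloneqq j-\frac12$, and draw $w\in S_n$ by joining $j'$ to $w(j)$ with an arc above the real line, for each $j$. Then $w\in\NC_n$ if and only if no two arcs cross. This is the usual bijection with noncrossing matchings, in which each point $j$ is thickened to the interval $[j',j]$.

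\begin{lem}\label{lem:NC}
If permutations $u\in S_{n-1}$ and $w\in S_n$ satisfy $w\in\PP_iu$, then $w\in\NC_n$ if and only if $u\in\NC_{n-1}$. The fixed point set of $\qfl_n$ is $\NC_n$.
\end{lem}

\begin{proof}
The relation $w\in\PP_iu$ says that $i$ is joined to one of its neighbors $i'$ and $(i+1)'$, and that erasing this arc leaves the diagram of $u$. Such an arc crosses nothing. This proves the first assertion, and shows by induction that each $w_\wa$ is noncrossing. Conversely, if $w\in\NC_n$ and $n>1$, then a shortest arc among those not ending at $n$ joins two neighbors. So $w\in\PP_iu$ for some $i<n$ and $u\in\NC_{n-1}$, and $w\in\qfl_n$ by induction.
\end{proof}

As in \cite[\S10]{BGNST2}, we next locate the nonzero entries of a reduced echelon form. A flag $\mc F$ of type $w$ has a basis
\[
v_a=e_{w(a)}+\sum_{b>a,\ w(b)<w(a)}m_{ba}\,e_{w(b)}.
\]
Draw an \emph{arrow} $a\to b$ for each nonzero coefficient $m_{ba}$ in these sums.

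\begin{lem}\label{lem:arrows}
Suppose that $\Pl_u(\mc F)=0$ for all $u\notin\NC_n$. Then $w\in\NC_n$, and each arrow $a\to b$ satisfies $w\cdot(a\,b)\in\NC_n$, $w(a)\ge a$, and $w(b)<b$.
\end{lem}

\begin{proof}
With its rows listed in the order $w(1),\dots,w(n)$, the matrix $(v_1,\dots,v_n)$ is lower unitriangular. So $\Pl_w(\mc F)\neq0$ and $w\in\NC_n$.

Call an arrow $a\to b$ \emph{primitive} if it is the only directed path from $a$ to $b$. For such an arrow, the $k$th minor in $\Pl_{w\cdot(a\,b)}(\mc F)$ is $\pm1$ unless $a\le k<b$. In that range each nonzero term of the minor corresponds to a path from $a$ to $b$, together with diagonal entries, so the minor is $\pm m_{ba}$. Thus $w\cdot(a\,b)\in\NC_n$.

Of the three ways to pair the points $a',b',w(a),w(b)$, exactly one is crossing. It is not the pairing used by $w$ or the one used by $w\cdot(a\,b)$. Hence
\[
a'<w(b)<b'<w(a)\qquad\text{or}\qquad w(b)<a'<w(a)<b',
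\]
and in both cases $w(a)\ge a$ and $w(b)<b$. This proves the lemma for primitive arrows, and shows that no primitive arrow begins where another ends. A longest path between the endpoints of any arrow consists of primitive arrows, so it has length one. Therefore all arrows are primitive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:B}]
Since $\qfl_n$ is closed and $T_n$-stable, Fact~\ref{fact:GS} and Lemma~\ref{lem:NC} show that it satisfies the equations. Conversely, let $\mc F$ satisfy them and have type $w$. We induct on $n$. If $w$ is the identity, then $\mc F=\mc E_n\in\qfl_n$. Otherwise $w=w_{\wa i}$ for some $\wa i\in\Inc_n$, by Lemmas~\ref{lem:arrows} and~\ref{lem:NC}. By \eqref{eq:drop} and Lemma~\ref{lem:arrows}, no arrow ends at $i$ and none begins at $i+1$. We verify \eqref{eq:image} in the two cases allowed by \eqref{eq:drop}.
\begin{enumerate}[label=(\roman*)]
\item Suppose that $w(i)=i>w(i+1)$. No arrow ends at $i$, so $v_1,\dots,v_{i-1}$ do not involve $e_i$. An arrow $i\to b$ with $b>i+1$ would give $w\cdot(i\,b)$ the crossing $w(i+1)<i<(i+1)'<b'$. So $v_i\in e_i+\CC e_{w(i+1)}$. As $v_{i+1}=e_{w(i+1)}$, we get $e_i\in\mc F_{i+1}$.
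\item Suppose that $w(i)>i=w(i+1)$. Then $v_{i+1}=e_i$. An arrow $a\to i+1$ with $a<i$ would give $w\cdot(a\;\,i{+}1)$ the crossing $a'<i'<i<w(i)$. So $v_1,\dots,v_{i-1}$ do not involve $e_i$.
\end{enumerate}
Therefore $\mc F\in\PP_i\mc G$ for some $\mc G\in\fl{n-1}$. The projection $\rho\colon\PP_i\fl{n-1}\to\fl{n-1}$ is proper and equivariant, so it maps $\overline{T_n\cdot\mc F}$ onto $\overline{T_{n-1}\cdot\mc G}$. If $u$ is a fixed point of the latter, then $\overline{T_n\cdot\mc F}\cap\PP_iu$ is nonempty, closed, and $T_n$-stable, and so contains a fixed point. That point is noncrossing by Fact~\ref{fact:GS}, and hence so is $u$ by Lemma~\ref{lem:NC}. Thus $\mc G$ satisfies the equations for $n-1$. By induction $\mc G\in\qfl_{n-1}$, and so $\mc F\in\qfl_n$.
\end{proof}

\end{document}
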